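# Exact finite-size scaling at first-order quantum transitions with a domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the field-driven first-order quantum transition of ferromagnetic spin chains whose boundary conditions force a domain wall. Under three explicit conditions, which require neither integrability nor a weak transverse field, we prove that the finite-size scaling limit is that of one particle in a linear potential. The particle has one component for each minimum of the kink dispersion. The result covers the spectrum, the magnetization profile, thermal averages and real-time dynamics. With one minimum, the usual ansatz based on the finite-size gap holds, with explicit Airy scaling functions. With two minima related by time reversal it is false, and we find the variable that replaces it. We verify the conditions for the Ising chain in its whole ordered phase, for the XY chain off one line, and for their weak nonintegrable perturbations. Both behaviors occur in open sets of couplings.

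---

At a first-order quantum transition (FOQT) the ground state of an infinite system changes abruptly as a coupling is varied [1]. A finite system rounds the jump, and this rounding is what simulations and small quantum devices measure. For classical first-order transitions it is described by finite-size scaling (FSS) [2], which is rigorously established at low temperature [3].

The quantum theory was formulated by Campostrini, Nespolo, Pelissetto, and Vicari [4]. For a chain of length $L$ in a field $h$, they proposed that the gap and the central magnetization behave as

$$
\Delta(L,h)\approx\Delta_L f_\Delta(\kappa),\qquad m(L,h)\approx m_0f_\sigma(\kappa),\qquad \kappa=\frac{2m_0hL}{\Delta_L}. \tag{1}
$$

Here $\Delta_L=\Delta(L,0)$, $m_0$ is the spontaneous magnetization, and $f_\sigma(\pm\infty)=\pm1$. When only two levels cross, the scaling functions follow from a $2\times2$ matrix. With fixed opposite or antiperiodic boundary conditions (FOBC and ABC), the chain contains a kink and infinitely many levels collapse. In this case Ref. [4] supported Eq. (1) by numerical data for the Ising chain.

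Later work extended the ansatz to the dynamics [5,6] and studied a one-kink model, which is controlled when the transverse field is small [7]. The picture of a kink in a linear potential, with its Airy functions, goes back to Ref. [8]. The zero-field gaps of the Ising and XY chains with boundary fields were analyzed by free-fermion methods in Refs. [9,10]. To our knowledge, Eq. (1) has not been derived in the kink case at finite transverse field, or for interacting chains, and no exception to it has been identified there.

In this paper we derive the FSS limit from the microscopic Hamiltonian. We show that Eq. (1) is exact when the kink band has one minimum, and that it fails when the band has a time-reversed pair of minima.

We consider spins $1/2$ on the sites $j=0,\dots,L$, with $\sigma_0^{(1)}=+1$ and $\sigma_L^{(1)}$ frozen. The Hamiltonian is $H_L-hM$, where $M=\sum_{j=1}^{L-1}\sigma_j^{(1)}$. We assume that $H_L$ has finite range, is invariant under the global spin flip, and is translation invariant apart from fixed boundary terms.

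A $\sigma^{(1)}$ configuration is specified by its set $S\subset\{1,\dots,L\}$ of broken bonds, or kinks. Their number $N$ is odd for FOBC and even for equal boundary spins. We let $H_L$ act on both sectors, and write $|\emptyset\rangle$ for the configuration without kinks. For nonempty $S$ we set

$$
X=\min S,\qquad Y=\max S,\qquad D=Y-X,\qquad \varrho=\min(X,\,L+1-Y).
$$

Thus $\varrho$ is the distance from the walls to the nearest kink. Constants denoted by $C$ or $C_p$ do not depend on $L$.

We call a Hermitian operator $\Phi_L=\sum_I\Phi_I^L$ *local* if each term acts on an interval $I$ of bonds and conserves $(-1)^N$, and if there is a translation-covariant family $\Phi_I$ on $\mathbb Z$ such that, for all $p$,

$$
\|\Phi_I\|\le C_p|I|^{-p},\qquad \|\Phi^L_I-\Phi_I\|\le C_p(|I|+d_I)^{-p}.
$$

Here $d_I$ is the distance from $I$ to the ends. A *local unitary* is one generated in finite time by a time-dependent local operator. We use two standard consequences of Lieb-Robinson bounds [11].

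- Conjugation by a local unitary preserves local operators. It maps a one-site operator to within $C_pr^{-p}$ of one supported at distance at most $r$. At distance $d$ from the ends, the image is within $C_pd^{-p}$ of its infinite-chain limit.
- Along a smooth path of finite-range Hamiltonians, the spectral flow has a local generator, linear in the derivative of the Hamiltonian. It transports the ground state as long as the gap exceeds a value fixed in advance.

Our first condition says that the chain is a ferromagnet.

**(F)** There are a local unitary $U$ and $\gamma>0$ such that

$$
\tilde H_L\equiv U^\dagger H_LU-\mathcal E_L\ge\gamma N,\qquad \mathcal E_L=\langle\emptyset|U^\dagger H_LU|\emptyset\rangle .
$$

This holds whenever $H_L$ is joined to the classical Ising chain by a uniformly gapped path, and its ground state stays nondegenerate under weak local perturbations. Indeed, take for $U$ the spectral flow. Then $|\emptyset\rangle$ is an eigenvector of $\tilde H_L-\gamma N$ for every $\gamma$, so it remains the ground state for small $\gamma$. We define $m_0$ as the bulk magnetization of the state $U|\emptyset\rangle$.

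We show below that $\tilde H_L$ has an infinite-chain limit $\mathsf H$, which acts on finite sets $S\subset\mathbb Z$. Let $\epsilon(k)$ be its lowest energy at momentum $k$ in the odd sector, and let $\epsilon_*=\min_k\epsilon(k)$. The other two conditions concern this band and the walls.

**(B)** The minimum is attained at finitely many momenta $k_1,\dots,k_\nu$. There it is a simple eigenvalue, and $\epsilon(k)\simeq\epsilon_*+c_a(k-k_a)^2$ with $c_a>0$.

**(W)** There is $\zeta>0$ such that $\tilde H_L-\epsilon_*\ge\zeta\varrho^{-2}$ in the odd sector, for all large $L$.

Condition (W) excludes walls that bind the kink, as weak boundary fields do [9], and walls at the binding threshold.

We now state the main result. Consider the $\nu$-component operator

$$
\mathcal A(\eta)=\bigoplus_{a=1}^{\nu}\Big[-c_a\frac{d^2}{ds^2}-m_0\eta\,(2s-1)\Big] \tag{2}
$$

on $0\le s\le1$, with wave functions vanishing at both ends. Assume (F), (B), and (W), take FOBC, and let $L\to\infty$ with $hL^3\to\eta$ and $j/L\to x\in(0,1)$. Then the following statements hold.

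**(i)** For each $n$, $L^2[E_n(L,h)-\mathcal E_L-\epsilon_*]$ converges to the $n$th eigenvalue of $\mathcal A(\eta)$, counted with multiplicity.

**(ii)** At temperature $T$, with $TL^2\to\tau>0$,

$$
\langle\sigma_j^{(1)}\rangle\to m_0\,\frac{\operatorname{Tr}[\operatorname{sgn}(s-x)\,e^{-\mathcal A/\tau}]}{\operatorname{Tr}e^{-\mathcal A/\tau}} . \tag{3}
$$

If all $c_a$ are equal, every ground state satisfies $\langle\sigma_j^{(1)}\rangle\to m_0\int_0^1\operatorname{sgn}(s-x)\,u_0(s)^2ds$, where $u_0$ is the normalized ground state of one component.

**(iii)** Start from one of these states and apply $h(t)=L^{-3}\eta(t/L^2)$, with $\eta$ piecewise continuous. At fixed $t'=t/L^2$, $\langle\sigma_j^{(1)}\rangle$ converges to the expectation of $m_0\operatorname{sgn}(s-x)$ under the evolution $i\partial_{t'}u=\mathcal A(\eta(t'))u$.

For $\nu=1$ and $m_0\neq0$ these statements prove Eq. (1) and its thermal and dynamic extensions. Writing $c=c_1$, we have $\Delta_L\simeq3\pi^2c/L^2$. Set $w=3\pi^2\kappa$, and for $w>0$ let $z(s)=-w^{1/3}(s-\tfrac12+e/w)$. Let $e_0<e_1<\dots$ be the values of $e$ for which

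$$
u(s)\propto{\rm Ai}[z(s)]\,{\rm Bi}[z(0)]-{\rm Bi}[z(s)]\,{\rm Ai}[z(0)]
$$

vanishes at $s=1$. Then

$$
f_\Delta(\kappa)=\frac{e_1-e_0}{3\pi^2},\qquad f_\sigma(\kappa)=\int_0^1\operatorname{sgn}(s-\tfrac12)\,u_0(s)^2\,ds , \tag{4}
$$

with $f_\Delta$ even and $f_\sigma$ odd. These functions contain no model parameter. For large $|\kappa|$ one has $f_\Delta\simeq(a_1-a_2)(3\pi^2)^{-1/3}|\kappa|^{2/3}$, where $a_n$ are the zeros of Ai. The linear growth of the two-level theory therefore does not carry over, in agreement with the $h^{2/3}$ level spacing noted in Ref. [5].

For $\nu=2$ and $c_1=c_2$, every level of $\mathcal A$ is doubled, so $L^2\Delta_L\to0$. Keeping $\kappa$ fixed then forces $\eta=0$, and (ii) gives

$$
m(L,h)\to0\qquad\text{for every fixed }\kappa . \tag{5}
$$

This contradicts Eq. (1). The scaling forms (4) are recovered if the gap $E_1-E_0$ is replaced everywhere, also in $\kappa$, by $E_2-E_0$.

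Both cases are realized by the chain

$$
H_L=-\sum_{j=0}^{L-1}\sigma^{(1)}_j\sigma^{(1)}_{j+1}-y\sum_{j=1}^{L-2}\sigma^{(2)}_j\sigma^{(2)}_{j+1}-g\sum_{j=1}^{L-1}\sigma^{(3)}_j+\lambda V_L . \tag{6}
$$

Here $0\le y<1$ and $0\le g<1+y$, which is the ordered phase. The perturbation $V_L$ is any interaction of the type assumed for $H_L$, including boundary terms. We shall prove (F), (B), (W), and $m_0\ne0$, for $|\lambda|$ below a positive threshold independent of $L$, in two regimes.

- If $g>4y/(1+y)$, then $\nu=1$. This includes the Ising chain for all $0<g<1$.
- If $g<4y/(1+y)$ and $V_L$ is real (time-reversal invariant), then $\nu=2$ and $c_1=c_2$.

To derive (i)–(iii), we first bring $\tilde H_L$ to a form in which it acts only where kinks are present. By (F), $\tilde H_L=\sum_I\Phi_I^L$ annihilates $|\emptyset\rangle$. We may assume that each term has zero vacuum expectation value. Write

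$$
\Phi_I^L|\emptyset_I\rangle=\sum_{J\subset I}|v_{IJ}\rangle|\emptyset_{I\setminus J}\rangle,
$$

where $v_{IJ}$ collects the configurations whose outermost kinks are the two ends of the interval $J$. Then $\sum_{I\supset J}v_{IJ}=0$ for each $J$. The sum of the terms is therefore unchanged if we replace $\Phi_I^L$ by

$$
\Gamma_I^L=\Phi_I^L-\sum_{J\subset I}\big(|v_{IJ}\rangle\langle\emptyset_J|+{\rm H.c.}\big).
$$

This replacement is linear and translation covariant, and it increases norms by a factor at most $C|I|^2$. The new terms annihilate $|\emptyset_I\rangle$. If $Q_I$ projects on configurations with a kink in $I$, we obtain

$$
\tilde H_L=\sum_I\Gamma_I^L,\qquad \Gamma_I^L=Q_I\Gamma_I^LQ_I,\qquad \pm\tilde H_L\le CN . \tag{7}
$$

The same regrouping applies to any local operator that annihilates $|\emptyset\rangle$.

The bulk terms define $\mathsf H=\sum_I\Gamma_I$. Since $Q_I$ vanishes unless $\varrho\le d_I+|I|$, the quadratic forms obey

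$$
\pm(\tilde H_L-\mathsf H)\le C_p\varrho^{-p} \tag{8}
$$

on the nonempty states of the finite chain. Moving a state to the middle of a long chain gives $\gamma N\le\mathsf H\le CN$.

We shall use a many-body version of the IMS localization formula [12]. Let $\chi(S)=(\chi_\alpha(S))$ be a real unit vector for each nonempty $S$. By Eq. (7), $\Gamma_I$ only connects sets that agree outside $I$ and that both meet $I$. Let $\delta_I(S)$ be the diameter of the values of $\chi$ on this class of sets, with $\delta_I=0$ if $S$ misses $I$. Within a class,

$$
\sum_\alpha\chi_\alpha\Gamma_I\chi_\alpha-\Gamma_I=-\tfrac12\sum_\alpha[\xi_\alpha,[\xi_\alpha,\Gamma_I]],
$$

where $\xi$ is $\chi$ minus its value at one member of the class. Since $\sum_\alpha\xi_\alpha^2\le\delta_I^2$, it follows that

$$
\pm\Big(\sum_\alpha\chi_\alpha\mathsf H\chi_\alpha-\mathsf H\Big)\le2\sum_I\|\Gamma_I\|\,\delta_I^2 , \tag{9}
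$$

and likewise for $\tilde H_L$.

For example, take $\chi=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ rises linearly in $\ln\varrho$ from $0$ at $\varrho=R$ to $\pi/2$ at $\varrho=R^2$. Then $\delta_I=0$ unless $I$ contains $X$ or $Y$. Within a class $\varrho$ varies by less than $|I|$, so $\delta_I\le C|I|^2/(\varrho\ln R)$. Thus

$$
\tilde H_L\ge\chi_1\tilde H_L\chi_1+\chi_2\tilde H_L\chi_2-\frac{C}{\varrho^2\ln^2R}. \tag{10}
$$

Next we show that a widely spread group of kinks costs a finite extra energy. For some $R_0$,

$$
\mathsf H\ge\epsilon_*+\gamma\qquad\text{on odd states supported on }D>R_0 . \tag{11}
$$

The argument is modeled on the Hunziker–van Winter–Zhislin theorem [12]. Isolated bands were constructed at weak coupling in Ref. [13].

Fix a large integer $\ell$. Let $\omega_j=\min\{({\rm dist}(j,S)-\ell)_+,\ell\}$ for $X<j<Y$, and $\omega_j=0$ otherwise. Add the component $\omega_\infty=(\ell^{3/2}-\|\omega\|)_+$, where $\|\omega\|^2=\sum_{j\in\mathbb Z}\omega_j^2$. The resulting vector has length at least $\ell^{3/2}/\sqrt2$, and we normalize it to obtain $\chi$. Within a class, $\omega_j$ varies only for $j$ within $2\ell$ of $I$, and by at most $|I|$. Hence $\delta_I\le C|I|^{3/2}/\ell$, and the error in Eq. (9) is at most $CN/\ell^2\le C\mathsf H/(\gamma\ell^2)$.

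On the support of $\chi_j$ there are two nonempty groups of kinks, one on each side of $j$, separated by more than $2\ell$. The terms that reach both have total norm $O(1/\ell)$. One group is odd and has energy at least $\epsilon_*$. The other is even and has energy at least $2\gamma$.

On the support of $\chi_\infty$, consecutive kinks are at most $6\ell$ apart. So $D>R_0$ implies $\mathsf H\ge\gamma R_0/6\ell$, which exceeds $\epsilon_*+2\gamma$ for large $R_0$. Altogether $(1+C/\ell^2)\mathsf H\ge\epsilon_*+2\gamma-C/\ell$, and Eq. (11) follows for large $\ell$.

We label an odd set by its position $X$ and its shape $S-X$. The odd sector then becomes $\ell^2(\mathbb Z)\otimes\mathcal K$, where $\mathcal K$ is the space of shapes. A term $\Gamma_I$ changes $X$ only if $I$ contains both its old and new values. The operators shifting $X$ by $n\ne0$ therefore have norm at most $C_p|n|^{-p}$. Thus the Bloch Hamiltonian $\mathsf H(k)$ is a fixed operator plus a bounded smooth function of $k$.

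Only finitely many shapes have $D\le R_0$. By Eq. (11) and the min-max principle, the spectrum of $\mathsf H(k)$ below $\epsilon_*+\gamma$ is discrete. Put $q=\mathsf H-\epsilon_*\ge0$. By (B), there are $b,\delta>0$ and smooth normalized lowest eigenvectors $\phi_a(k)$ for $|k-k_a|<b$. Moreover, $q(k)\ge\delta$ on their orthogonal complement, and for all other $k$.

This structure implies a Hardy inequality. Let $\Theta$ be the translation to the right and $P(z)=\prod_a(1-e^{ik_a}z)$. Then $\langle\psi|q|\psi\rangle\ge C^{-1}\|P(\Theta)\psi\|^2$. The zeros of $P$ are simple and lie on the unit circle, so $1/P$ has bounded Taylor coefficients. If $\psi$ is supported on $X\ge1$, we therefore have

$$
\|\psi(X)\|\le C\sum_{X'=1}^X\|(P(\Theta)\psi)(X')\|.
$$

The discrete Hardy inequality, applied at each wall, gives

$$
q\ge C^{-1}\varrho^{-2}\qquad\text{on odd states of the finite chain.} \tag{12}
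$$

We can now take the scaling limit. Let $\mathsf Q_L=L^2(\tilde H_L-\epsilon_*)$ and $\mathcal A_0=\mathcal A(0)$. To $u\in L^2([0,1];\mathbb C^\nu)$ we associate the state

$$
(J_Lu)(X)=\sqrt L\,\sum_ae^{ik_aX}\phi_a(k_a)\int_{(X-1)/L}^{X/L}u_a(s)\,ds .
$$

The maps $J_L$ are uniformly bounded. They preserve scalar products as $L\to\infty$, because terms with different $k_a$ oscillate. The part of $J_Lu$ that extends beyond the chain tends to zero, and we discard it when needed. We establish three properties.

**(a)** If $\psi_L$ is normalized and $\langle\mathsf Q_L\rangle_{\psi_L}$ is bounded, then $\|\psi_L-J_Lu\|\to0$ along a subsequence. Here $u$ has a square-integrable derivative and vanishes at both ends, and $\langle u|\mathcal A_0|u\rangle\le\liminf\langle\mathsf Q_L\rangle_{\psi_L}$.

**(b)** For smooth $u$ supported inside $(0,1)$, there are states $\psi_L$, linear in $u$, with $\|\psi_L-J_Lu\|\to0$ and $\limsup\langle\psi_L|\mathsf Q_L|\psi_L\rangle\le\langle u|\mathcal A_0|u\rangle$.

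**(c)** With $\tilde\sigma_j=U^\dagger\sigma_j^{(1)}U$ and $\tilde M=U^\dagger MU$,

$$
\langle J_Lv|\tilde\sigma_j|J_Lu\rangle\to m_0\langle v|\operatorname{sgn}(s-x)|u\rangle,\qquad
\big\|L^{-1}\tilde MJ_Lu-m_0J_L(2s-1)u\big\|\to0 .
$$

For (a), note that (W) gives $\langle\varrho^{-2}\rangle\le C/L^2$. We use Eq. (10) with $R=L^{1/4}$. The localization error is $o(L^{-2})$. The part $\chi_1\psi_L$ has squared norm $O(1/L)$ and contributes nonnegatively to $\mathsf Q_L$. By Eq. (8), the remainder $\psi=\chi_2\psi_L$ satisfies $L^2\langle\psi|q|\psi\rangle\le\langle\mathsf Q_L\rangle_{\psi_L}+o(1)$.

Let $\hat\psi(k)=\sum_Xe^{-ikX}\psi(X)$, so that $\|\hat\psi(k)\|\le\sqrt L$. For $|p|<bL$ define $F_a(p)=L^{-1/2}\langle\phi_a(k)|\hat\psi(k)\rangle$ at $k=k_a+p/L$. Then

$$
L^2\langle\psi|q|\psi\rangle\ge\sum_a\int\frac{dp}{2\pi}\,L^2\big[\epsilon(k_a+p/L)-\epsilon_*\big]|F_a|^2+\delta L^2\Big(\|\psi\|^2-\sum_a\int\frac{dp}{2\pi}|F_a|^2\Big). \tag{13}
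$$

Choose a subsequence along which $J_L^\dagger\psi$ converges weakly to some $u$. Then $F_a$ converges, pointwise and boundedly, to the Fourier transform $\hat u_a$ of $u_a$ extended by zero. By Eq. (13), the weight of $F_a$ at $|p|>p_0$ is at most $C/p_0^2$, and the last bracket tends to zero. Hence $\|u\|=1$, which implies $\|\psi-J_Lu\|\to0$.

Fatou's lemma bounds $\sum_ac_a\int p^2|\hat u_a|^2dp/2\pi$ by the lower limit of the left side of Eq. (13). So the extension of $u$ by zero has a square-integrable derivative on the whole line. It is therefore continuous and vanishes at $s=0,1$. This proves (a).

For (b), define $\Psi$ on the infinite chain by

$$
\hat\Psi(k_a+p/L)=\sqrt L\,\hat u_a(p)\,\phi_a(k_a+p/L)\qquad(|p|<bL),
$$

and by zero at other momenta. Then $\|\Psi-J_Lu\|\to0$ and $L^2\langle\Psi|q|\Psi\rangle\to\langle u|\mathcal A_0|u\rangle$.

Let $u$ be supported in $(3\alpha,1-3\alpha)$. We apply Eq. (9) with $\chi=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ now rises linearly from $0$ at $\varrho=\alpha L$ to $\pi/2$ at $\varrho=2\alpha L$. Up to $o(L^{-2})$, the error is at most $CL^{-2}$ times the weight of $\Psi$ on $\varrho\le3\alpha L$. That weight tends to zero. Since $q\ge0$, the state $\psi_L=\chi_2\Psi$ has $\langle\psi_L|q|\psi_L\rangle\le\langle\Psi|q|\Psi\rangle+o(L^{-2})$. It lies in the finite chain, and Eq. (8) gives (b).

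For (c), approximate $\tilde\sigma_j$ by a flip-odd operator supported within distance $r$ of $j$. The weight of $J_Lu$ on configurations with a kink within distance $r+1$ of $j$ tends to zero. In all other configurations, the spins in this window equal their outer neighbors, which the operator does not change. Between such configurations it is therefore diagonal, with value $\pm m_0$ up to an error that vanishes as $r\to\infty$. The sign is $\operatorname{sgn}(X-j)$, except on a set of vanishing weight. This proves the first limit.

The same argument applies to $\tilde\sigma_i\tilde\sigma_j$ at macroscopically distinct sites. Averaging over sites gives the matrix elements of $\tilde M/L$ and $(\tilde M/L)^2$. Expanding the squared norm then proves the second limit.

The field adds to $\mathsf Q_L$ the uniformly bounded operator $-hL^3\tilde M/L$. By (c), properties (a) and (b) remain true with $\mathcal A(\eta)$ in place of $\mathcal A_0$. The min-max principle and (b) bound the upper limit of each eigenvalue by the corresponding eigenvalue of $\mathcal A$. Property (a), applied to the span of the first $n+1$ eigenvectors, gives the opposite bound. This proves (i).

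The limits of the eigenvectors are orthonormal and attain the successive min-max values, so they form an eigenbasis of $\mathcal A$. Together with (c), this proves the ground-state statement in (ii).

The thermal statement also needs a uniform bound on the number of levels. By (W) and Eq. (8), $q\le C(\tilde H_L-\epsilon_*)$ on the finite chain. Suppose that $q\le E$ on an $n$-dimensional space of chain states, with $2E<\delta$. Each such state has at least half its weight in the spectral subspace $q\le2E$. Taking a trace over $1\le X\le L$ gives

$$
n\le2L\int\frac{dk}{2\pi}\,\#\{\text{eigenvalues of }q(k)\text{ not above }2E\}\le CL\sqrt E .
$$

Hence the $n$th rescaled level is at least $\min(n^2,L^2)/C-C$. There are at most $2^L$ levels, so the tails of the thermal sums are uniformly small, and Eq. (3) follows.

Convergence of the eigenbasis also gives $\|e^{-it'\mathsf Q_L}J_Lu-J_Le^{-it'\mathcal A_0}u\|\to0$. The Dyson series in the field converges uniformly in $L$, and by (c) each of its terms converges to the corresponding term for $\mathcal A$. This proves (iii).

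We now verify the three conditions for the chain (6), starting from $\lambda=0$. A Jordan-Wigner transformation of the bond variables gives Majorana operators $A_b,B_b$, in terms of which

$$
H_L=-i\sum_{b,b'}B_bG_{bb'}A_{b'} .
$$

Here $G$ is the $L\times L$ upper triangular Toeplitz matrix with symbol $f(z)=1-gz+yz^2$. In the ordered phase $f$ has no zero in the closed unit disk. Thus $G^{-1}$ is the triangular Toeplitz matrix with symbol $1/f$, and

$$
\|G^{-1}v\|^2\le\int\frac{dk}{2\pi}\,\frac{|\hat v(k)|^2}{|f(e^{ik})|^2}. \tag{14}
$$

Write $G=\Omega O$, with $\Omega=(GG^T)^{1/2}$ and $O$ orthogonal. The path of symbols $f(tz)$, $0\le t\le1$, connects $O$ to the identity. Along it $GG^T$ is banded, uniformly positive, and Toeplitz apart from a corner. The power series for its inverse square root shows that $O$ and its derivative have exponentially decaying entries. It also shows that they are Toeplitz up to corrections decaying exponentially away from the corners.

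The rotation $A\to O^TA$ is therefore implemented by a real local unitary $U_0$. It gives $\tilde H_L=2\sum_{b,b'}\Omega_{bb'}\,a_b^\dagger a_{b'}$, where $a_b=(A_b+iB_b)/2$ annihilates a kink. The one-kink energy is $2|f(e^{ik})|$, with

$$
|f(e^{ik})|^2=4y\cos^2k-2g(1+y)\cos k+g^2+(1-y)^2 .
$$

By Eq. (14), $2\Omega\ge\epsilon_*=2\min|f|$. So (F) holds with $\gamma=\epsilon_*$, and all other odd states lie above $3\epsilon_*$.

For $g>4y/(1+y)$ the only minimum is $k=0$, with

$$
c=\frac{g(1+y)-4y}{1+y-g}.
$$

At $y=0$ this reproduces the known gap $3\pi^2g/[(1-g)L^2]$ [4]. For $g<4y/(1+y)$ there are two nondegenerate minima $\pm k_0$, with $\cos k_0=g(1+y)/4y$. Thus (B) holds in both regimes. The magnetization is $m_0=\{(1-y)^2[(1+y)^2-g^2]\}^{1/8}>0$ [14].

The level doubling has a direct check at $g=0$. There $G$ splits into two blocks, on the even and odd bonds, which are identical for even $L$.

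To prove (W), let $f_*=\min|f|$. By Eq. (14), $f_*^{-2}-\Omega^{-2}$ is bounded below by the Toeplitz matrix with symbol $f_*^{-2}-|f|^{-2}$. This symbol vanishes only at the $k_a$, and quadratically. The proof of Eq. (12) therefore applies to it, and convexity gives

$$
\Omega-f_*\ge\tfrac12f_*^3\,(f_*^{-2}-\Omega^{-2})\ge C^{-1}\varrho^{-2}.
$$

This is (W) for $N=1$. For $N\ge3$ it follows from $\tilde H_L\ge3\epsilon_*$.

For $\lambda\neq0$ we use a continuity argument of the kind familiar from proofs of gap stability [15]. A superscript $0$ denotes unperturbed quantities. Let $U$ be $U_0$ followed by the spectral flow from $0$ to $\lambda$, with gap parameter $\epsilon_*^0/2$. Then $\tilde H_L-\tilde H_L^0$ is a local operator of size $O(\lambda)$.

As long as the gap stays above $\epsilon_*^0/2$, this difference annihilates $|\emptyset\rangle$. The regrouping that led to Eq. (7) then gives

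$$
\pm(\tilde H_L-\tilde H_L^0)\le C|\lambda|N . \tag{15}
$$

Hence the gap is at least $\epsilon_*^0-C|\lambda|$. By continuity it cannot reach $\epsilon_*^0/2$ while $C|\lambda|<\epsilon_*^0/2$. This proves (F). Also, $m_0$ changes by $O(\lambda)$.

By Eq. (15), $\mathsf H(k)$ changes by a form perturbation of relative size $O(\lambda)$. Its $k$ derivatives change by $O(\lambda)$ in norm. Near the minima, the isolated simple eigenvalue and its first two derivatives therefore change by $O(\lambda)$. A unique nondegenerate minimum persists. If $V_L$ is real, so is $U$, and $\epsilon(k)=\epsilon(-k)$. The pair of minima then persists with $c_1=c_2$. This proves (B), and Eq. (12) holds uniformly for small $\lambda$.

For (W) we use Eq. (10) with $R$ independent of $L$. On the support of $\chi_2$, Eqs. (8) and (12) give

$$
\tilde H_L-\epsilon_*\ge(C^{-1}-C/R)\,\varrho^{-2}.
$$

On the support of $\chi_1$ we have $\varrho\le R^2$, and Eq. (15) gives

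$$
\tilde H_L-\epsilon_*\ge(1-C|\lambda|)(\tilde H_L^0-\epsilon_*^0)-C|\lambda|\ge(\zeta^0/2-C|\lambda|R^4)\,\varrho^{-2}.
$$

Choosing first $R$ large and then $\lambda$ small proves (W). All the claims made for the chain (6) follow.

Finally, we consider ABC, for which only (F) and (B) are needed. The kink must now travel twice around the ring to restore the spin configuration. Let $L\to\infty$ along a sequence with $e^{2ik_aL}\to e^{i\theta_a}$. Then (i)–(iii) hold with the following changes:

- The interval is $0\le s\le2$, with $u_a(s+2)=e^{-i\theta_a}u_a(s)$.
- The function $2s-1$ becomes $1-2|s-1|$, and $\operatorname{sgn}(s-x)$ becomes $\operatorname{sgn}\sin\pi(s-x)$.
- The constant $\mathcal E_L$ is $L$ times the vacuum energy density.
- The ground-state statements require the lowest level of $\mathcal A$ to be simple.

To see this, generate $U$ on the ring with the bulk terms of length at most $\sqrt L$. By the locality estimates, $\tilde H_L$ equals $\mathsf H^\circ=\sum_{|I|\le\sqrt L}\Gamma_I$ up to $O(L^{-p})$ in norm, for every $p$.

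Cut the ring at a site. This turns $\mathsf H^\circ$ into the restriction of $\mathsf H$ to an interval, apart from terms that cross the cut and $O(L^{-p})$. The crossing terms, averaged over the position of the cut, are bounded by $CN/L$. Hence $\mathsf H^\circ\ge(\gamma-C/L)N$. Moreover, Eq. (11) gives $\mathsf H^\circ\ge\epsilon_*+\gamma/2$ for $D>R_0$, where $D$ is now the length of the shortest arc containing $S$.

Configurations with $D\le L/4$ are labeled by $X$ modulo $2L$ and a shape. On them $\mathsf H^\circ$ agrees, up to $O(L^{-p})$, with the direct sum of the $\mathsf H(k)$ over $k\in(\pi/L)\mathbb Z$. We apply Eq. (9) with $\vartheta$ linear in $D$ between $L/8$ and $L/4$. Only terms containing an end of the arc contribute to the error, and we obtain

$$
\langle\psi|\mathsf Q_L|\psi\rangle\ge L^2\langle\chi_1\psi|q|\chi_1\psi\rangle+\tfrac12\gamma L^2\|\chi_2\psi\|^2-C\|1_{D>L/16}\,\psi\|^2-o(1). \tag{16}
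$$

If the left side is bounded, then $\chi_2\psi\to0$, and Eq. (13) applies to $\chi_1\psi$ with sums over $p\in\pi\mathbb Z-k_aL$. The shape then concentrates on the vectors $\phi_a(k_a)$, so the third term tends to zero. This gives (a). Property (b) follows as before, by cutting off Bloch states with $\chi_1$, and the proof of (c) is unchanged. Equation (16) also bounds the number of levels, which completes the argument.

For a real Hamiltonian with $\nu=1$ we have $\theta_1=0$, $\Delta_L\simeq\pi^2c/L^2$, and $w=\pi^2\kappa$. Reflection about $s=1$ shows that the limiting spectrum is the union of the Dirichlet and Neumann Airy spectra on $[0,1]$. So Eq. (1) also holds for ABC. For a time-reversed pair of minima the levels are again doubled, and the limit depends on $2k_0L$ modulo $2\pi$.

In conclusion, FSS at a FOQT with a forced domain wall is determined by the spontaneous magnetization and by the minima of the kink band. For a single minimum this proves the ansatz of Ref. [4], with parameter-free scaling functions shared by integrable and nonintegrable chains. For a time-reversed pair of minima the lowest gap measures only a small splitting between the two components, and the correct variable is $m_0hL^3/c$.

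We have not estimated the rate of convergence, which numerical work suggests is $1/L$ [5]. Nor have we treated quartic minima, such as those on the line $g=4y/(1+y)$, binding walls, transitions without spin-flip symmetry, or higher dimensions. The failure of gap scaling already occurs in the nearest-neighbor XY chain, so it could be tested in quantum simulators with pinned end spins.

---

**References**

[1] S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 1999).

[2] V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983).

[3] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).

[4] M. Campostrini, J. Nespolo, A. Pelissetto, and E. Vicari, Phys. Rev. Lett. **113**, 070402 (2014), arXiv:1405.6823.

[5] A. Pelissetto, D. Rossini, and E. Vicari, arXiv:2004.08360.

[6] A. Pelissetto and E. Vicari, arXiv:2302.08238.

[7] A. Pelissetto, D. Rossini, and E. Vicari, arXiv:2507.00178; see also arXiv:1806.09398 and arXiv:2504.10678.

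[8] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978); see also S. B. Rutkevich, J. Stat. Phys. **131**, 917 (2008).

[9] M. Campostrini, A. Pelissetto, and E. Vicari, arXiv:1507.08391.

[10] A. Coraggio and A. Pelissetto, arXiv:2509.22226.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, arXiv:1102.0842; B. Nachtergaele, R. Sims, and A. Young, arXiv:1810.02428; J. Henheik and S. Teufel, arXiv:2012.15239, Appendix B.

[12] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[13] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, arXiv:math-ph/0411042.

[14] E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).

[15] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013); M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).
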